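# Dynamic time warping without the LIS blow-up: logarithmic dependence on the costs and optimal semi-local space

Claude

*Autonomous unpublished manuscript*

## Abstract

Sakai and Inenaga represent all substring–substring dynamic time warping (DTW) distances of two series of lengths $m\le n$, with integer costs in $[0,c]$, by longest increasing subsequences (LIS) in a sequence of length $O(cmn)$. We prove that this length is optimal for LIS representations, and then go below it with a different representation. Ours has size and construction time $O(mn\log 2c)$, and it returns any distance and an optimal alignment in linear time. Semi-local distances need only $O(\sqrt c\,n^{3/2})$ words with constant query time, and their encoding size is exactly $\Theta(\sqrt c\,n^{3/2})$ bits for $c\le n$. For constant $c$, circular and square-root DTW take quadratic time and linear space, and DTW can be maintained under edits in $O(n^{4/3}\log n)$ time per update.

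## 1. Introduction

Let $A$ and $B$ have lengths $m\le n$. Let $d(i,j)\in\{0,\dots,c\}$, with $c\ge1$, be the dissimilarity of $A[i]$ and $B[j]$. An *alignment* of $A[i..i']$ and $B[j..j']$ is a path from $(i,j)$ to $(i',j')$ with steps $(1,0)$, $(0,1)$, $(1,1)$. Its cost is the sum of $d$ over its vertices, and DTW is the minimum cost. A *semi-local* query compares one whole series with a substring of the other, or a prefix of one with a suffix of the other.

We use a word RAM with $\Omega(\log(cn))$-bit words, and assume that $d$ can be evaluated in constant time. All algorithms are deterministic.

### Previous results

The main theorem of Sakai and Inenaga [1] constructs a sequence $S$ of $O(cmn)$ integers, improving their earlier $O(c^2mn)$. Each substring–substring distance equals an offset, linear in the two lengths, minus the LIS length of $S$ restricted to an interval of positions and an interval of values. With Tiskin's technique [2], this yields a permutation of size $O(cmn)$ that answers semi-local queries. It is used to solve two problems:

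- *circular DTW*: minimise the distance to $B$ over all rotations of $A$;
- *square-root DTW*: minimise $\mathrm{DTW}(A[1..i],A[i+1..m])$ over $i$.

For constant $c$, they ask three questions.

1. Can their applications run in linear space?
2. Can the gap between the linear-size semi-local representation for the longest common subsequence (LCS) and the quadratic one for DTW be closed?
3. Is there a quadratic-space, or even quadratic-time constructible, structure that reports any substring–substring alignment in linear time?

General planar-graph methods, which allow arbitrary weights, already improve on parts of [1], so we compare with those too. All boundary distances of a grid can be computed in $O(n^2\log n)$ time [3,4,5], and Maes [6] obtains this time for cyclic alignment. For all vertex pairs, there are oracles with $\tilde O(n^2)$ preprocessing and $\tilde O(n)$ query time [7], and oracles with $n^{2+o(1)}$ preprocessing and polylogarithmic query time [8,9]. Neither kind has $O(n^2)$ preprocessing. Bringmann et al. [10] maintain DTW under edits in $O(n^{3/2}\log n)$ time, and give a matching conditional lower bound that uses large costs.

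Better bounds are known for LCS and for edit distance with small integer weights [2,4,11]. They rely on neighbouring distances differing by $O(c)$. DTW lacks this property. Under the cost $|a-b|$, the series $(c)$ is at distance $cn$ from $n$ zeros, whereas $(0,c)$ is at distance $c$.

### New results

**Theorem 1 (all substring pairs).** In $O(mn\log(2\min\{c,m\}))$ time and space, one can build a structure that returns the DTW distance and an optimal alignment of any substring of $A$ and any substring of $B$. A query takes $O(L)$ time, where $L$ is the total length of the two substrings.

**Theorem 2 (semi-local queries).**

(a) In $O(n^2\log 2c)$ time, one can build a structure of $O(\min\{n^2,\sqrt c\,n^{3/2}\})$ words that answers every semi-local query in $O(1)$ time without consulting $d$.

(b) For $m=n$ and $c\le n$, in the worst case over $d$, $\Theta(\sqrt c\,n^{3/2})$ bits are necessary and sufficient to encode the semi-local distances.

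**Theorem 3 (linear space).** All distances $\mathrm{DTW}(A[i..i'],B)$, and all prefix–suffix and suffix–prefix distances, can be listed in $O(cmn)$ time and $O(cn)$ working space. The same bounds hold for circular DTW and, with $n=m$, for square-root DTW. Moreover, there are functions $\varphi,\psi$ and a multiset $\Pi$ of at most $c(m+n)$ points such that
$$\mathrm{DTW}(A[i..m],B[1..j])=\varphi(i)+\psi(j)+\#\{(a,b)\in\Pi: a\le i,\ b\le j\}.$$

**Theorem 4 (LIS cannot do better).** Let $m=n$ be divisible by 4. Every LIS representation of the form in [1] has worst-case length at least $cn^2/8$. This holds even if it supports only prefix–suffix queries.

**Theorem 5 (dynamic DTW).** Consider two series of length at most $n$ over an alphabet with costs in $\{0,\dots,c\}$, where $c\le n$. After $O(n^2\log 2c)$ preprocessing, their DTW distance can be maintained under insertions, deletions and substitutions in $O(c^{1/3}n^{4/3}\log n)$ time per edit.

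Theorem 1 replaces the factor $c$ in the main theorem of [1] by $\log 2c$, and replaces a quadratic-size LIS computation by a linear-time query. Theorem 4 shows that this requires leaving the LIS format. Theorems 3, 2 and 1 answer questions 1, 2 and 3 respectively. (The remaining application in [1], periodic DTW, is a single dynamic program once steps $(m,j)\to(1,j+1)$ are allowed.)

For constant $c$ and $m=n$, the comparison is as follows.

| Task | [1] | Best other bound known to us | Here |
|---|---|---|---|
| All pairs: preprocessing / query | $n^2$ / $\tilde O(n^2)$ | $\tilde O(n^2)$ / $\tilde O(n)$, or $n^{2+o(1)}$ / polylog | $n^2$ / $n$ |
| Semi-local: time / space / query | $n^2\log^2n$ / $n^2$ / $\log n$ | $n^2\log n$ / $n^2$ / $1$ | $n^2$ / $n^{3/2}$ / $1$ |
| Circular and square-root DTW | time $n^2\log^2 n$, space $n^2$ | time $n^2\log n$ | time $n^2$, space $n$ |
| Dynamic update | – | $n^{3/2}\log n$ | $n^{4/3}\log n$ |

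There are two main new ingredients. Lemma 7 shows that DTW distance matrices have few nonzero mixed second differences, although their first differences are unbounded. Section 7 gives a priority-queue analogue of Tiskin's seaweed combing that works directly on DTW.

## 2. Preliminaries

### The grid

The vertices are the pairs $(x,y)\in[0..m]\times[0..n]$, with $x$ increasing downwards. *Forward* edges enter $(x,y)$ from $(x-1,y)$, $(x,y-1)$ and $(x-1,y-1)$ when these exist. Each has weight $d(\max\{x,1\},\max\{y,1\})$. We may pad the grid below and to the right, using forward edges of weight 0.

As in [10,11], we add heavy backward edges. Each horizontal or vertical edge gets a reverse edge of integer weight $W=O(cn)$, where $W$ exceeds $c$ times the sum of the grid's height and width.

**Lemma 6.** For $u=(x,y)$ and $v=(x',y')$, put $\rho=(x-x')^++(y-y')^+$. Every shortest $u$–$v$ path is monotone in each coordinate, and
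$$0\le \mathrm{dist}(u,v)-W\rho\le c\|u-v\|_1 .$$

*Proof.* Every path has at least $(x-x')^+$ upward edges and at least $(y-y')^+$ leftward edges. An L-shaped path costs at most $W\rho+c\|u-v\|_1<W(\rho+1)$. So a shortest path has exactly these numbers of backward edges. If $x'\ge x$, it never decreases the first coordinate. If $x'<x$, it never increases it. The same holds for the second coordinate. ∎

Consequently, for $1\le i\le i'$ and $1\le j\le j'$,
$$\mathrm{DTW}(A[i..i'],B[j..j'])=d(i,j)+\mathrm{dist}((i,j),(i',j')).\tag{1}$$

### Monge matrices

Rows and columns are indexed from 0. The *density* of a matrix $X$ is
$$X^\square[a,b]=X[a,b+1]+X[a+1,b]-X[a,b]-X[a+1,b+1].$$
The matrix is *Monge* if $X^\square\ge0$. Its *core* is the list of nonzero densities with their positions. Its *condensed form* consists of the core, the first row and the first column.

The *mass* of the submatrix $[a..a']\times[b..b']$ is the sum of that submatrix's densities. It telescopes to
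$$X[a,b']+X[a',b]-X[a,b]-X[a',b'].\tag{2}$$

We use three known results. In each, the matrices are Monge, have dimensions $O(s)$, and have total core size $\delta$.

- **F1** (SMAWK [12]). All column minima, with their positions, can be found in $O(s)$ time, given constant-time access to entries.
- **F2** (Gawrychowski, Gorbachev and Kociumaka [13, Theorems 1.2 and 4.7]). From the condensed forms of $X$ and $Y$, the condensed form of the min-plus product $X\otimes Y$ can be computed in $O(s+\delta\log(2+\delta))$ time. In the same time one obtains an $O(s+\delta)$-space structure that returns a *witness* (a minimising middle index) for any entry in $O(\log(2+\delta))$ time.
- **F3** ([11, Lemma 4.4], restated in [13]). A condensed form can be preprocessed in $O(s+\delta\log(2+\delta))$ time to give $O(\log(2+\delta))$-time access to entries.

## 3. DTW distance matrices have sparse cores

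A *block* is a rectangle $Q=[x_0..x_1]\times[y_0..y_1]$ with $x_0<x_1$ and $y_0<y_1$. It has *order $s$* if both side lengths are at most $s$. Each of its four sides includes its two corners.

For distinct sides $\sigma,\tau$, let $M^Q_{\sigma\tau}$ be the matrix of distances from $\sigma$, listed clockwise, to $\tau$, listed counterclockwise. The *summary* of $Q$ consists of the condensed forms of these twelve matrices.

These matrices are Monge by the usual crossing argument. Shortest paths from row $a$ to column $b+1$ and from row $a+1$ to column $b$ stay inside $Q$ by Lemma 6. By planarity they share a vertex. Exchanging their tails there gives $X^\square[a,b]\ge0$.

Define
$$f(s)=\min\{s^2,\ \sqrt c\,s^{3/2}\},\qquad g(s)=\min\{s^2,\ \sqrt c\,s^{3/2}\log 2s\}.$$

**Lemma 7.** Let $X=M^Q_{\sigma\tau}$, where $Q$ has order $s$.

(i) A contiguous submatrix has mass at most $4cs$ if all its positions $(a,b)$ satisfy $a\le b$, or all satisfy $a\ge b$.

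(ii) $\sum_{a,b}|a-b|\,X^\square[a,b]\le 8cs^2$.

(iii) The core of $X$ has size $O(f(s))$.

*Proof.* (i) Let $(x,y)$ range over the sources of the submatrix and $(x',y')$ over its targets. We claim that neither $x-x'$ nor $y-y'$ takes both a positive and a negative value.

If $\sigma$ and $\tau$ are adjacent, the horizontal side fixes the sign of $x-x'$ and the vertical side fixes the sign of $y-y'$. If they are opposite, one of the two differences is constant. The sides are then listed in the same direction, so the other difference is always $a-b$ or always $b-a$. This proves the claim.

Hence, on the submatrix, $\rho$ is a function of the row plus a function of the column. The terms $W\rho$ therefore cancel in (2). By Lemma 6, each of the four remaining terms lies in $[0,2cs]$, so the mass is at most $4cs$.

(ii) For $t=1,\dots,s$, apply (i) to the submatrices $\{a\le t\le b\}$ and $\{b\le t\le a\}$. A density $X^\square[a,b]$ with $a<b$ is counted in the first for $t=a+1,\dots,b$. One with $a>b$ is counted in the second for $t=b+1,\dots,a$. Summing the $2s$ inequalities gives (ii).

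(iii) Put $k=2\sqrt{cs}$. At most $(2k+1)s$ positions have $|a-b|\le k$. Densities are nonnegative integers, so by (ii) at most $8cs^2/k$ other positions are nonzero. The total is at most $9\sqrt c\,s^{3/2}$. It is also at most $s^2$. ∎

## 4. Merging and reading summaries

The next lemma is the classical merge of distance matrices [3,11], with its cost controlled by Lemma 7.

**Lemma 8.** Let a block $Q$ of order $s$ be the union of blocks $Q_1,Q_2$ that meet in a common side $\mu$. The summary of $Q$ can be computed from their summaries in $O(g(s))$ time and space. Witnesses for the min-plus products used are then available in $O(\log 2s)$ time each.

*Proof.* Each side of $Q$ consists of one or two *parts*, each of which is a side of $Q_1$ or $Q_2$ other than $\mu$. So $M^Q_{\sigma\tau}$ is covered by at most four tiles, one for each part $\sigma'$ of $\sigma$ and part $\tau'$ of $\tau$.

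If both parts belong to the same $Q_i$, the tile is $M^{Q_i}_{\sigma'\tau'}$. Otherwise, say $\sigma'$ belongs to $Q_1$ and $\tau'$ to $Q_2$. Shortest paths between them stay in $Q$ and meet $\mu$, so the tile is
$$M^{Q_1}_{\sigma'\mu}\otimes M^{Q_2}_{\mu\tau'}.$$
The two orders on $\mu$ agree, because counterclockwise in $Q_1$ is clockwise in $Q_2$.

By F2 and Lemma 7(iii), the product takes $O(f(s)\log 2s)$ time. Alternatively, expand both matrices and apply F1 once per row, storing the witnesses, in $O(s^2)$ time. Use the cheaper method.

Neighbouring tiles overlap in one row or column, so each contiguous $2\times2$ submatrix lies in exactly one tile. The core of $M^Q_{\sigma\tau}$ is thus the union of the shifted cores of the tiles. Its first row and column are read off the tiles. ∎

**Lemma 9.** From the summary of a block of order $s$, one can build in $O(g(s))$ time a structure of $O(f(s))$ words that returns any entry of the twelve matrices in $O(1)$ time.

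*Proof.* Fix one matrix $X$ and put $K=4cs$. Store the entries $X[a,a]$ explicitly.

Every other position lies in exactly one *square* $I\times I'$, where $I$ and $I'$ are sibling dyadic intervals of some length $\ell$, clipped to the matrix. The square is determined by the highest bit in which $a$ and $b$ differ, which a table of size $O(s)$ provides. There are $O(s/\ell)$ squares for each $\ell\le s$. By Lemma 7(i), each has at most $K$ nonzero densities.

Store the squares with $\ell^2\le K$ explicitly. This takes $O(s\min\{s,\sqrt K\})=O(f(s))$ words.

For a square with $\ell^2>K$, we use path copying. Put $t=\lceil(\ell^2/K)^{1/3}\rceil$. Divide the columns into *groups* of $t^2$, and each group into *chunks* of $t$. Represent a row by a tree with three levels:

- The root stores, for each group, its first entry and a pointer to a group record.
- A group record stores, for each chunk, its first entry minus the group's first entry, and a pointer to a chunk record.
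- A chunk record stores its entries minus its first entry.

An entry is the sum of three stored numbers.

By (2), rows $a$ and $a+1$ can share a group or chunk record unless $X^\square[a,b]\ne0$ for some columns $b,b+1$ in that group or chunk. Each nonzero density thus forces at most two new records, of size $O(t)$. The first row, the roots and the new records together take
$$O(\ell+\ell^2/t^2+Kt)=O((K\ell)^{2/3})$$
words, using $\ell\le K$. Summing $(s/\ell)(K\ell)^{2/3}$ over powers of two $\ell>\sqrt K$ gives $O(s\sqrt K)$. Such squares exist only if $\sqrt K<s$, so this is $O(f(s))$.

For the construction, bucket the core by square and row. Every stored value is an entry or a difference of two entries. Obtain these by F3 in total time $O(f(s)\log 2s)$, or by expanding $X$ in $O(s^2)$ time. ∎

## 5. Proof of Theorem 1

**Construction.** Let $p$ be the least power of two with $p\ge m$. Pad the grid to a row of $p\times p$ blocks, of total area $O(mn)$. Halve these recursively, alternating directions, down to unit cells. Apply Lemmas 8 and 9 bottom-up and keep all the results. The time and space are
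$$O\Big(\sum_{s=2^k\le p}\frac{mn}{s^2}\,g(s)\Big)=O\Big(mn\sum_{s=2^k\le p}\min\{1,\sqrt{c/s}\,\log 2s\}\Big).\tag{3}$$
The last sum has $O(\log 2m)$ terms, each at most 1. Only $O(\log 2c)$ of them have $s\le c^2$. The others are at most $s^{-1/4}\log 2s$ and sum to $O(1)$. This gives the stated bound.

**Distance query.** By (1), it suffices to find a shortest path from $u=(i,j)$ to $v=(i',j')$. Say that the block $[x_0..x_1]\times[y_0..y_1]$ *owns* its vertices with $x>x_0$ and $y>y_0$.

Let $s$ be the smaller of $p$ and the least power of two that is at least $L$. List in row-major order the $s\times s$ blocks of the hierarchy that own a vertex of $[i..i']\times[j..j']$. While some listed block owns $u$ or $v$ and is not a unit cell, replace it by its four quarters in row-major order.

At most two blocks of each size are split, so the final list has total side length $O(L)$. Also, if $z\le z'$ coordinatewise, the owner of $z$ does not come after the owner of $z'$. This holds initially and is preserved by each split.

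Give a label to every boundary vertex of a listed block. Copies of the same vertex are identified by radix sorting, in $O(L)$ time. Initially $u$ has label 0 and every other vertex has label $W$.

Process the blocks in list order. For each vertex $z'$ on the bottom or right side of the current block, set
$$\mathrm{lab}(z')\leftarrow\min\Big\{\mathrm{lab}(z'),\ \min_{z\in\text{top}\cup\text{left}}\big(\mathrm{lab}(z)+\mathrm{dist}(z,z')\big)\Big\},$$
using the labels as they were before this block. Adding labels to rows preserves the Monge property. So F1 and Lemma 9 perform this step in time linear in the side length, and the sweep takes $O(L)$ time.

Every label below $W$ is the length of a path from $u$. Conversely, let $u=z_0,z_1,\dots,z_k=v$ be a shortest path. It uses only forward edges. Split $z_1,\dots,z_k$ into maximal runs with the same owner. These owners occur in list order. Consider a run $z_a,\dots,z_b$ owned by $Q$.

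- The vertex $z_{a-1}$ is not owned by $Q$. For $a=1$, this holds because the owner of $u$ owns nothing else. Hence $z_{a-1}$ is on the top or left side of $Q$.
- The vertex $z_b$ is on the bottom or right side of $Q$. Indeed, either $z_{b+1}$ is not owned by $Q$, or $z_b=v$ and $Q$ is a unit cell.

By induction, $\mathrm{lab}(z_b)=\mathrm{dist}(u,z_b)$ once $Q$ is processed. In particular, the final label of $v$ is correct.

**Alignment.** Store each label improvement as a record pointing to the record that produced it. Tracing back from $v$ splits a shortest path into pieces, at most one per listed block. Each piece joins two distinct sides of its block.

Expand each piece recursively. Stop if its endpoints coincide or the block is a unit cell. Otherwise follow Lemma 8: either the piece passes to one child, or a witness splits it into one piece for each child.

Suppose we start in a block of side $s$. Each descendant receives at most one piece, and it receives a nonempty piece only if it contains an edge of the output path. That path is monotone, so it meets $O(s/s')$ descendants whose longer side is $s'$. The expansion therefore takes
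$$O\Big(\sum_{s'=2^k\le s}\frac{s}{s'}\log 2s'\Big)=O(s)$$
time. Summed over the list, this is $O(L)$. ∎

## 6. Proof of Theorem 2

**(a)** If $m=1$, prefix sums suffice. Otherwise let $Q=[1..m]\times[1..n]$. By (1), each semi-local distance is an entry of one of the twelve matrices of $Q$, plus one of the $O(n)$ values $d(i,1)$ or $d(1,j)$.

Compute the summary of $Q$ by recursively halving both sides as evenly as possible. At depth $k$ there are at most $4^k$ blocks, of order $\lceil n/2^k\rceil$. As in (3), the total time is $O(n^2\log 2c)$. Keep only those $O(n)$ values and the structure of Lemma 9 for $Q$.

**(b) Upper bound.** For each matrix, write down the first row, the first column and the densities $X^\square[a,a]$, using $O(n\log n)$ bits. We count the possibilities for the other densities by the classical generating-function bound for integer partitions.

These densities satisfy Lemma 7(ii), and each value $k\ge1$ of $|a-b|$ occurs at no more than $2n$ positions. For every $\theta>0$, the number of possibilities is thus at most
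$$e^{8cn^2\theta}\prod_{k\ge1}(1-e^{-\theta k})^{-2n}\le\exp\Big(8cn^2\theta+\frac{\pi^2n}{3\theta}\Big).$$
Here we used
$$-\sum_{k\ge1}\ln(1-e^{-\theta k})=\sum_{j\ge1}\frac1{j(e^{\theta j}-1)}\le\frac{\pi^2}{6\theta}.$$
Taking $\theta=(cn)^{-1/2}$ shows that $O(\sqrt c\,n^{3/2})$ bits suffice.

**(b) Lower bound.** We encode a bit matrix in a grid, in the spirit of the planar-metric lower bounds of [14,15]. Assume $n\ge16$, and put $k=\lfloor\sqrt{cn}/4\rfloor$ and $h=\lceil k/c\rceil$. Then $1\le k\le n/4$ and $k(h+1)\le k^2/c+2k\le n$.

Given bits $z_{r,a}$ for $r,a\in[1..k]$, we define $d$ on a strip of $2k$ columns. The first $k(h+1)$ rows form $k$ bands of $h+1$ rows each. In row $t\in[1..h]$ of band $r$:

- column $a\in[1..k]$ costs $\min\{c,\ (a-z_{r,a}-c(t-1))^+\}$;
- column $2k+1-q$, for $q\in[1..k]$, costs $c$ if $r\le q$ and 0 otherwise.

All other entries are 0, including the last row of each band. Since $ch\ge k$, the costs of column $a$ in band $r$ sum to $a-z_{r,a}$. We claim that
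$$\mathrm{DTW}(A,\ B[a..2k+1-q])=\sum_{r\le q}(a-z_{r,a}).$$

To attain this value, go down column $a$ to the last row of band $q$, along that row to column $2k+1-q$, and then down.

For the converse, consider one of the first $h$ rows of a band $r\le q$. Its costs are nondecreasing on columns $a,\dots,k$, because $a-z_{r,a}$ is nondecreasing in $a$. They equal $c$ on columns $k+1,\dots,2k+1-q$. So column $a$ is a cheapest available column in that row. Every alignment visits every row, which proves the claim.

Differences in $q$ recover all $k^2$ bits. Placing $\lfloor n/(2k)\rfloor$ independent strips side by side encodes $\Omega(nk)=\Omega(\sqrt c\,n^{3/2})$ bits. ∎

This lower bound is for arbitrary dissimilarities, which is the model of [1].

## 7. Proof of Theorem 3

Consider any grid $[0..h]\times[0..w]$ with only forward edges, of integer weights in $[0,c]$. For a vertex $(x,y)$, let $D_{x,y}$ be the function $a\mapsto\mathrm{dist}((0,a),(x,y))$ on $[0..y]$. Define
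$$V_{x,y}=D_{x,y}-D_{x-1,y}\ \text{ on }[0..y],\qquad H_{x,y}=D_{x,y-1}-D_{x,y}\ \text{ on }[0..y-1].$$

**Functions as multisets.** Represent a nondecreasing integer function $F$ by $F(0)$ and the multiset $\langle F\rangle$ containing $F(a)-F(a-1)$ copies of each $a\ge1$. Then
$$F(a)=F(0)+\#\{e\in\langle F\rangle:e\le a\}.$$
Two rules follow.

- Adding functions takes the union of their multisets, adding multiplicities.
- For an integer $\kappa$, the multiset of $\min\{F,\kappa\}$ consists of the $\min\{|\langle F\rangle|,(\kappa-F(0))^+\}$ smallest elements of $\langle F\rangle$. The function $F-\min\{F,\kappa\}$ is nondecreasing, and its multiset consists of the remaining elements.

**One cell.** Each $V_{x,0}$ has a one-point domain and each $H_{0,y}$ is constant, so their multisets are empty.

For $x,y\ge1$, let $\alpha,\beta,\gamma$ be the weights of the horizontal, vertical and diagonal edges into $(x,y)$. Write $V=V_{x,y-1}$ and $H=H_{x-1,y}$, and put $U=\min\{V+\alpha,\gamma\}$. On $[0..y-1]$, the recurrence
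$$D_{x,y}=\min\{D_{x,y-1}+\alpha,\ D_{x-1,y-1}+\gamma,\ D_{x-1,y}+\beta\}$$
gives
$$V_{x,y}=\min\{H+U,\ \beta\},\qquad H_{x,y}=(H+U-V_{x,y})+(V-U).$$
Also $V_{x,y}(y)=\beta$, since the only path from $(0,y)$ is vertical. By induction and the two rules, all the functions $V_{x,y}$ and $H_{x,y}$ are nondecreasing.

Suppose a priority queue holds $\langle H\rangle$. Process the cell as follows.

1. Insert $\langle U\rangle$, which is a prefix of the sorted list $\langle V\rangle$.
2. Extract the $\min\{|\langle H\rangle|+|\langle U\rangle|,\ (\beta-H(0)-U(0))^+\}$ smallest elements. Append $\beta-V_{x,y}(y-1)$ copies of $y$ to them. The result is $\langle V_{x,y}\rangle$ in sorted order.
3. Insert the rest of $\langle V\rangle$. The queue now holds $\langle H_{x,y}\rangle$.

**One column.** A single multiset may be large, but the sizes in a column telescope. Writing $\beta_{x,y}$ for the vertical weights,
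$$\sum_{x=1}^h|\langle V_{x,y}\rangle|=\sum_{x=1}^h\big(\beta_{x,y}-V_{x,y}(0)\big)=\sum_{x=1}^h\beta_{x,y}+D_{0,y}(0)-D_{h,y}(0)\le c(h+w).\tag{4}$$
The queue for column $y$ starts empty and receives exactly the lists of column $y-1$. So it undergoes $O(c(h+w))$ operations.

The numbers of insertions and extractions depend only on values at 0 and on multiset sizes. These can be computed in $O(1)$ time per cell without knowing which keys are extracted. The inserted keys are known from the previous column. Hence the column's whole sequence of operations is known in advance.

Replace the keys by distinct ranks using counting sort. What remains is the *off-line minimum problem*: given a sequence of extract-min operations and insertions of $1,\dots,N$, each inserted once, find the extracted keys. Gabow and Tarjan [16] solve it in $O(N)$ time. A column therefore takes $O(c(h+w))$ time and space, and only the previous column need be kept.

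**Output.** After column $y$, the queue holds $\langle H_{h,y}\rangle$. This gives $D_{h,y}=D_{h,y-1}-H_{h,y}$ on $[0..y-1]$, and $D_{h,y}(y)=\sum_x\beta_{x,y}$. After the last column,
$$D_{x,w}(a)=D_{0,w}(a)+\big(D_{x,w}(0)-D_{0,w}(0)\big)+\sum_{x'=1}^{x}\#\{e\in\langle V_{x',w}\rangle:e\le a\}.\tag{5}$$
These values can be listed one $x$ at a time. In total we use $O(c(h+w)(w+1))$ time and $O(c(h+w))$ space.

**Application to DTW.** Use the transposed DTW grid, with $x=j-1$ and $y=i-1$. By (1), the functions $D_{h,y}$ give all $\mathrm{DTW}(A[i..i'],B)$, and the functions $D_{x,w}$ give all $\mathrm{DTW}(A[i..m],B[1..j])$. Equations (4) and (5) give the multiset $\Pi$. Reversing both series handles prefixes of $A$ against suffixes of $B$.

For circular DTW, run the algorithm on $AA$ and $B$, and keep the best length-$m$ substring of $AA$. For square-root DTW, take $B=A$ and keep the best split. ∎

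## 8. Proof of Theorem 4

View a sequence $S$ as the set of points $(t,S[t])$. An *LIS representation* assigns a point $p(u)$ and a number $\varphi(u)$ to each start pair $u=(i,j)$. It assigns a point $q(v)$ and a number $\psi(v)$ to each end pair $v=(i',j')$. Every supported query must satisfy
$$\mathrm{DTW}(A[i..i'],B[j..j'])=\varphi(u)+\psi(v)-\Lambda(u,v),$$
where $\Lambda(u,v)$ is the LIS length among the points $z$ with $p(u)\le z\le q(v)$ coordinatewise. The theorem of [1] has this form. We place no restriction on $p,q,\varphi,\psi$.

Take $A=B=(0,c,0,c,\dots,0,c)$ with cost $|a-b|$. Then $d(i,j)=c$ if $j-i$ is odd, and $d(i,j)=0$ otherwise. For $0\le k,l<n/2$, put $u_k=(1,2k+1)$ and $v_l=(n-2l,n)$. Let $T_{kl}$ and $\Lambda_{kl}$ be the DTW distance and the LIS length for the prefix–suffix query $(u_k,v_l)$.

Clearly $T_{kk}=0$. Along an alignment from $u_k$ to $v_l$, the quantity $j-i$ moves from $2k$ to $2l$ in steps of at most one. It takes at least $|k-l|$ odd values, so $T_{kl}\ge c|k-l|$. The offsets cancel in the following sum:
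$$\Lambda_{kk}+\Lambda_{ll}-\Lambda_{kl}-\Lambda_{lk}=T_{kl}+T_{lk}\ge2c|k-l|.\tag{6}$$

For each $k$, fix an increasing subsequence $P_k$ attaining $\Lambda_{kk}$. Suppose $P_k$ and $P_l$ share a point, with $k\ne l$. Exchanging their tails at that point gives valid subsequences for $(u_k,v_l)$ and $(u_l,v_k)$ with the same total length. This contradicts (6). So the $P_k$ are pairwise disjoint.

By (6), $|P_k|+|P_{k+n/4}|\ge cn/2$ for each $k<n/4$. Summing gives $|S|\ge cn^2/8$. ∎

## 9. Proof of Theorem 5

We combine the block scheme of [10] with our summaries. Fix $W=2cn+1$ and $r=(n^2/c)^{1/3}$.

First, $\mathrm{DTW}(A,B)=\mathrm{dist}((0,0),(|A|,|B|))$, and some shortest path starts with the edge to $(1,1)$. Indeed, that edge followed by an optimal alignment has cost $\mathrm{DTW}(A,B)$. Conversely, take any forward path, drop its first vertex, replace zero coordinates by 1, and delete repetitions. This gives an alignment of no greater cost.

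Keep each series in a weight-balanced B-tree [17]. Its levels form nested partitions of the series into intervals, with the following standard properties.

- Level-0 intervals are single elements. Level-$k$ intervals have length $\Theta(8^k)$, except that an interval equal to the whole series may be shorter.
- Each interval above level 0 is a union of $O(1)$ intervals of the level below.
- An edit changes $O(1)$ intervals per level.

Choose $k^*$ with $8^{k^*}=\Theta(r)$. For each $k\le k^*$ and each pair of level-$k$ intervals $[i..i']$ of $A$ and $[j..j']$ of $B$, store the summary of the block $[i-1..i']\times[j-1..j']$. It is obtained from the level below by $O(1)$ applications of Lemma 8. At level $k^*$, also store the structures of Lemma 9. As in (3), preprocessing takes $O(n^2\log 2c)$ time.

A summary depends only on the elements of its two intervals and the elements immediately before them. So an edit invalidates $O(n/8^k)$ summaries at level $k$. Recomputing them bottom-up takes time
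$$O\Big(\sum_{k\le k^*}\frac n{8^k}\,g(8^k)\Big)=O(n\sqrt{cr}\,\log n).$$

Then run the label sweep of Section 5 from $(0,0)$ over the $O((n/r)^2)$ blocks of level $k^*$, in row-major order. Its correctness proof applies: the endpoints are corners of the grid, and on a shortest path through $(1,1)$ every vertex after the first has an owner. The sweep takes $O(n^2/r)$ time. By the choice of $r$, both costs are $O(c^{1/3}n^{4/3}\log n)$. ∎

We do not know whether the exponent $4/3$ is optimal, or whether the factor $\log 2c$ in Theorem 1 can be removed.

## References

1. Y. Sakai, S. Inenaga. A faster reduction of the dynamic time warping distance to the longest increasing subsequence length. arXiv:2005.09169.
2. A. Tiskin. Semi-local string comparison: algorithmic techniques and applications. arXiv:0707.3619.
3. A. Apostolico, M. Atallah, L. Larmore, S. McFaddin. Efficient parallel algorithms for string editing and related problems. *SIAM J. Comput.*, 1990.
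4. J. Schmidt. All highest scoring paths in weighted grid graphs and their application to finding all approximate repeats in strings. *SIAM J. Comput.*, 1998.
5. P. Klein. Multiple-source shortest paths in planar graphs. SODA 2005.
6. M. Maes. On a cyclic string-to-string correction problem. *Inf. Process. Lett.*, 1990.
7. S. Mozes, C. Sommer. Exact distance oracles for planar graphs. SODA 2012.
8. P. Charalampopoulos, P. Gawrychowski, S. Mozes, O. Weimann. An almost optimal edit distance oracle. ICALP 2021.
9. S. Mozes, D. Prigan. Distances in planar graphs are almost for free! arXiv:2603.26313.
10. K. Bringmann, N. Fischer, I. van der Hoog, E. Kipouridis, T. Kociumaka, E. Rotenberg. Dynamic dynamic time warping. arXiv:2310.18128.
11. E. Gorbachev, T. Kociumaka. Bounded edit distance: optimal static and dynamic algorithms for small integer weights. arXiv:2404.06401.
12. A. Aggarwal, M. Klawe, S. Moran, P. Shor, R. Wilber. Geometric applications of a matrix-searching algorithm. *Algorithmica*, 1987.
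13. P. Gawrychowski, E. Gorbachev, T. Kociumaka. Core-sparse Monge matrix multiplication: improved algorithm and applications. arXiv:2408.04613.
14. C. Gavoille, D. Peleg, S. Pérennes, R. Raz. Distance labeling in graphs. *J. Algorithms*, 2004.
15. A. Abboud, P. Gawrychowski, S. Mozes, O. Weimann. Near-optimal compression for the planar graph metric. arXiv:1703.04814.
16. H. Gabow, R. Tarjan. A linear-time algorithm for a special case of disjoint set union. *J. Comput. Syst. Sci.*, 1985.
17. M. Bender, E. Demaine, M. Farach-Colton. Cache-oblivious B-trees. *SIAM J. Comput.*, 2005. (Weight-balanced B-trees, due to Arge and Vitter, with insertions and deletions.)
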